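\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\fo{\mathfrak{o}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\ep{\epsilon}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\step[1]{\medskip\noindent{\bf Step #1.}\ }
\renewcommand{\setminus}{\smallsetminus}

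\begin{document}

\title[Strong approximation in arbitrary characteristic]{Strong Approximation over Function Fields in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G05, 14G12, Secondary 14M10, 14M22}
\keywords{strong approximation, $\A^1$-curve, positive characteristic, complete intersection}

\begin{abstract}
Let $F$ be the function field of a curve over an algebraically closed field of any characteristic. We prove strong approximation away from one place for affine, separably $\A^1$-connected $F$-varieties with smooth boundary. For complete intersections this gives the whole log Fano range whenever the characteristic is zero or exceeds the degrees. For an arbitrary normal crossing boundary we prove strong approximation away from two places of good reduction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

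Let $B$ be a smooth projective connected curve over an algebraically closed field $k$ of characteristic $p\ge 0$, and let $F=k(B)$. Rational points of projective $F$-varieties are governed by rational curves. Separably rationally connected varieties have rational points \cite{GHS,dJS}. Weak approximation at good places is proved in \cite{HT06}; see \cite{STZ} for positive characteristic and \cite{DGX} for a recent analytic approach over $\C$. A proof of weak approximation at all places, by Starr and Tian, is announced in \cite{CT}.

For integral points of open varieties, the corresponding role is played by $\A^1$-curves. Zariski density was studied in \cite{HT08,CZ16}, and \cite[Question 1.3]{CZ16} asks whether $\A^1$-connected varieties satisfy strong approximation. Over $\C$, Chen and Zhu \cite{CZ18} proved this under two further assumptions, weak approximation and $\A^1$-simple connectedness. They deduced strong approximation for smooth complete intersection pairs of type $(d_1,\dots,d_c;1)$ in $\PP^n$ with $\sum d_i^2\le n$. Homogeneous spaces of semisimple groups over $\C(B)$ were treated by Colliot-Th\'el\`ene \cite{Col}.

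For affine varieties with smooth boundary, we remove both assumptions and the restriction on the characteristic.

\begin{thm}\label{thm:SA}
Let $(X,D)$ be a separably $\A^1$-connected pair over $F$. Assume that $D$ is smooth and that $U=X\setminus D$ is affine. Then strong approximation holds for $U$ away from every nonempty finite set of places.
\end{thm}

The terminology is explained in Sections \ref{ss:notations} and \ref{sec:strongapp}. Nothing is assumed about the reduction of $(X,D)$ at any place, including the omitted ones. If two good places are omitted, the hypotheses on $D$ and $U$ can be dropped.

\begin{thm}\label{thm:two}
Let $(\cX,\cD)$ be a pair over a nonempty open set $B^\circ\subset B$ with separably $\A^1$-connected fibers. Then strong approximation holds for the generic fiber of $\cX\setminus\cD$ away from every finite set of places containing two points of $B^\circ$.
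\end{thm}

Every separably $\A^1$-connected pair over $F$ extends in this way over some $B^\circ$. For complete intersections, Theorem \ref{thm:SA} replaces the quadratic bound by a linear one.

\begin{thm}\label{thm:main}
Let $U$ be the interior of a smooth complete intersection pair $(X,D)$ of type $(d_1,\dots,d_c;e)$ in $\PP^n_F$ with
\[
d_1+\dots+d_c+e\le n,
\]
and let $S$ be a nonempty finite set of places.
\begin{enumerate}
\item If $p=0$ or $p>\max(d_1,\dots,d_c,e)$, then strong approximation holds for $U$ away from $S$.
\item For any $p>0$, suppose that $D_{\bar F}$ is separably rationally connected, as it is for a general pair. Then strong approximation holds for $U$ away from $S$ if and only if $p\nmid e$.
\end{enumerate}
\end{thm}

The bound on the degrees is optimal already over $\C$, by Proposition \ref{prop:sharp}. Here are two concrete consequences.

\begin{corollary}\label{cor:poly}
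Let $f\in k[t][x_1,\dots,x_n]$ have degree $\delta$ in $x$, where $2\le\delta\le n-1$, and let $p=0$ or $p>\delta$. Assume that the projective closure of $\{f=0\}$ and its section at infinity are smooth over $k(t)$. If $f=0$ has a solution in $k[[t-b]]$ for every $b\in k$, then it has a solution in $k[t]$. This solution can be chosen to agree with finitely many given local solutions to any given order.
\end{corollary}

\begin{corollary}\label{cor:geom}
Let $U$ be the interior of a separably $\A^1$-connected pair $(X,D)$ over $k$. Finite jets of maps to $U$, prescribed at finitely many points of $\Gm$, are realized by a morphism $\Gm\to U$. If $U$ is affine and $D$ is smooth, the same holds with $\A^1$ in place of $\Gm$.
\end{corollary}

Two cases are not settled here. We do not prove strong approximation away from a single place for a general normal crossing boundary. For $0<p\le\max(d_i,e)$, we do not remove the hypothesis on $D$ in Theorem \ref{thm:main}(2).

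The proofs have two parts. First we construct an integral point with coefficients in Laurent series in a parameter $\ep$, whose poles at the omitted place grow linearly with the power of $\ep$. For this we follow the strategy of \cite{GHS,dJS}: make a multisection unobstructed by adding very free curves as in \cite{KMM}, then degenerate it. The multisection comes from Moret-Bailly's theorem \cite{MB} over a finite field. Next we replace $\ep$ by $\ep/h$ for a function $h$ on $B$. This bounds the poles at the omitted place but creates poles at the zeros of $h$, and these are filled in with $\A^1$-curves.

Section \ref{sec:strongapp} gives the geometric form of strong approximation, and Section \ref{sec:tools} collects the deformation theory. The first part of the argument occupies Section \ref{sec:formal}. Theorems \ref{thm:SA} and \ref{thm:two} are proved in Sections \ref{sec:smooth} and \ref{sec:two}. Complete intersections are treated in Sections \ref{sec:ci} and \ref{sec:conclude}.

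\subsection{Notations and terminologies}\label{ss:notations}

A \emph{pair} $(X,D)$ over a base consists of a smooth projective scheme $X$ with geometrically connected fibers and a relative normal crossing divisor $D$. Its \emph{interior} is $X\setminus D$. We write $\cT$ for the relative logarithmic tangent bundle $T_X(-\log D)$.

An \emph{$\A^1$-curve} is a morphism $\gamma$ from $\PP^1$ to a geometric fiber such that $\gamma^{-1}(D)$ is one point. The image of this point is the \emph{end} of $\gamma$, and $\deg\gamma^*D$ is its \emph{contact order}. The curve is \emph{very free} if $\gamma^*\cT$ is ample. Following \cite{CZ14}, a pair over a field is \emph{separably $\A^1$-connected} if it has a very free $\A^1$-curve. Composing with $z\mapsto z^j$ preserves the end and very freeness, and multiplies the contact order by $j$.

For a point $b$ of a curve, $t$ denotes a local parameter, $\fo_b=k[[t]]$ and $F_b=k((t))$. For a ring $R$ we put $R((\ep))=R[[\ep]][1/\ep]$, and we let $K=k((\ep))$. The letters $a$ and $\xi$ denote $r$-tuples of variables, where $r$ is the relative dimension of the scheme at hand. Relative coordinates are \'etale coordinates over the base.

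\begin{notation}
A \emph{smooth complete intersection pair of type $(d_1,\dots,d_c;e)$} consists of a smooth complete intersection $X\subset\PP^n$ of positive dimension, with $c\ge 0$ equations of degrees $d_i\ge2$, and a smooth divisor $D$ cut on $X$ by a form of degree $e\ge1$.
\end{notation}

\section{Strong approximation}\label{sec:strongapp}

\subsection{The arithmetic formulation}

Let $U$ be an $F$-variety and $S\subset B$ a finite set. Let $U(\A_{F,S})$ be the restricted product of the spaces $U(F_b)$, $b\notin S$, with respect to the $\fo_b$-points of any model of $U$.

\begin{definition}
\emph{Strong approximation holds for $U$ away from $S$} if $U(F)$ is dense in $U(\A_{F,S})$ for the restricted product topology.
\end{definition}

\subsection{The geometric formulation}

A \emph{smooth model} of an affine variety $U$ is a smooth surjective affine morphism $\cU\to B$ with generic fiber $U$.

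\begin{proposition}\label{prop:model}
Let $U$ be the interior of a separably $\A^1$-connected pair $(X,D)$ over $F$, and assume that $U$ is affine. Every nonempty open subset of $U(\A_{F,S})$ contains $\prod_{b\notin S}\cU(\fo_b)$ for some smooth model $\cU$.
\end{proposition}

\begin{proof}
A very free $\A^1$-curve is a very free rational curve on $X$. Hence $X(F)\ne\emptyset$ by \cite{dJS}, and $U(F_b)\neq\emptyset$ for all $b$ by the implicit function theorem.

Embed $U$ in $\A^N_F$. Outside finitely many places, its closure in $\A^N_B$ is smooth and surjective and has the required integral points. At a remaining place $b$, choose $x_b\in U(F_b)$ and a neighborhood of it, prescribed by the open set if $b\notin S$. After translating and scaling the coordinates over $F$, the point $x_b$ is integral and all integral points lie in this neighborhood. Now dilate the closure repeatedly at the closed point of $x_b$. After finitely many steps this point is smooth, by N\'eron's smoothening process \cite[\S3.3]{BLR}. One more dilatation gives a smooth affine model whose special fiber is an affine space. These local models glue.
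\end{proof}

It therefore suffices to find a section over $B\setminus S$ of each smooth model, and we may choose the fibers over $S$ freely. By the Nullstellensatz, it is enough to find the section after an arbitrary extension of $k$.

\section{Deformation and gluing}\label{sec:tools}

\subsection{A deformation result}

Let $\Lambda$ be a complete Noetherian local ring with algebraically closed residue field. Let $C$ be a smooth projective curve over $\Lambda$ and $\Sigma\subset C$ a union of disjoint sections. Let $\cY\to C$ be smooth, separated and of finite type, with a relative normal crossing divisor $\cD$. A section $f$ is \emph{admissible} if $f^{-1}(\cD)\subset\Sigma$ and, formally along each component $z=0$ of $\Sigma$, the equation of every branch of $\cD$ pulls back to a unit times a power of $z$. Choose relative coordinates there which include these equations. The \emph{log coordinates} of $f$ are those units together with the values of the other coordinates. The following is standard; compare \cite[\S5]{KM}.

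\begin{lemma}\label{lem:deform}
Let $f_0$ be an admissible section over the closed fiber of $C$. Let $J\ge0$ be a linear combination of the components of $\Sigma$ such that $H^1(f_0^*\cT(-J))=0$. Then $f_0$ lifts to an admissible section over $C$. Its log coordinates along $J$ can be taken to be any lifts of those of $f_0$.
\end{lemma}

\begin{proof}
Across a small extension of Artin rings, admissible lifts exist locally, since one can lift the log coordinates. The lifts with the prescribed values along $J$ form a torsor under $f_0^*\cT(-J)$. So there is a formal lift. It is algebraic by Grothendieck's existence theorem.
\end{proof}

We use three consequences for a pair $(X,D)$ over a base of finite type over a field.
\begin{itemize}
\item The interior points lying on very free $\A^1$-curves form an open set.
\item If $D$ is smooth, the ends of the very free $\A^1$-curves of a given contact order form an open subset of $D$.
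\item The $\A^1$-curves with the same end as a given very free one cover a dense open subset of its fiber.
\end{itemize}
Indeed, for very free curves of each fixed degree these loci are constructible, and they are stable under generization by the lemma. Note also that the derivative of an admissible family with respect to a parameter, with $C$, $\Sigma$ and $\cY$ held fixed, is a section of the pullback of $\cT$.

\subsection{Local families}

The next lemma is the usual rescaling form of the implicit function theorem.

\begin{lemma}\label{lem:local}
Let $R=k[[t,\ep]]$. Let $W$ be smooth and quasi-projective over $R[1/t]$, with a section $s$ and regular functions $g_1,\dots,g_N$. Then there is $\Theta\in W(R[[a]][1/t])$ such that $\Theta|_{a=0}=s$, the derivatives $\partial\Theta/\partial a_i|_{a=0}$ form a basis of $s^*T_W$, and $g_j(\Theta)-g_j(s)\in R[[a]]$ for all $j$.
\end{lemma}

\begin{proof}
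The ring $R'=R[1/t]$ is a principal ideal domain. In a projective embedding of $W$, some linear form is therefore invertible along $s$. In the resulting affine chart, some function equals $1$ on $s$ and vanishes on $\overline W\setminus W$. So we may assume that $W$ is affine.

Let $I$ be the ideal of $s$. Choose algebra generators $x_1,\dots,x_r,y_1,\dots,y_q$ such that the $x_i\in I$ form a basis of $I/I^2$ and $y_j\in I^2$. Then $y=Q(x,y)$, where $Q$ is a tuple of polynomials over $R'$ with no terms of degree less than $2$. This equation determines the expansion of $y$ in the $I$-adic completion $R'[[x]]$. Put $x=t^Ma$ and $y=t^My'$. For large $M$ the equation $y'=t^{-M}Q(t^Ma,t^My')$ has coefficients in $R$, so $y'\in R[[a]]^q$. This defines $\Theta$. Each $g_j-g_j(s)$ is a polynomial in $x,y$ without constant term, so the last condition holds for large $M$.
\end{proof}

\subsection{A gluing result}\label{ss:gluing}

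We use an elementary form of formal patching; compare \cite{HS}. Let $C$ be a smooth projective connected curve over $k$, let $T\subset C$ be finite and nonempty, and put $A=\cO(C\setminus T)$. Let $V$ be a closed subscheme of $\A^N$ over $A\otimes_kK$. Put $\cP=k[a][[t,\ep]]$. Any element of $k[[t,\ep]]^r$ can be substituted for $a$ in $\cP$ and in $k[a]((t))[[\ep]]$.

\begin{definition}
A \emph{gluing datum} consists of the following.
\begin{enumerate}
\item A \emph{chart} $\chi\in V(A[\xi]((\ep)))$ such that $\partial\chi/\partial\xi$ has rank $r$ at each element of $A[[\ep]]^r$.
\item For each $b\in T$, a point $\Psi_b\in V(\cP[1/t\ep])$ of the form $\Psi_b=\chi(\psi_b)$, where $\psi_b\in k[a]((t))[[\ep]]^r$ and
\[
\psi_b\equiv c_b+L_ba \pmod \ep,\qquad c_b\in F_b^r,\quad L_b\in GL_r(F_b).
\]
\end{enumerate}
Its \emph{bundle} $\cL$ is the vector bundle on $C$ defined by $A^r$ and the lattices $L_b\fo_b^r$.
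\end{definition}

In our charts the $\xi_i$ will be rescaled relative coordinates, so the rank condition is automatic.

\begin{lemma}\label{lem:glue}
Let $Z$ be an effective divisor on $C\setminus T$ such that $\cL(-Z)$ is globally generated and $H^1(\cL(-Z))=0$.
\begin{enumerate}
\item There are $s\in V(A\otimes_kK)$ and $a_b\in\fo_b[[\ep]]^r$ with $s=\Psi_b(a_b)$ for all $b\in T$.
\item There are $r$ generically independent vector fields along $s$, defined over $A\otimes_kK$ and vanishing on $Z$, which at each $b\in T$ are $\fo_b[[\ep]]$-linear combinations of the vectors $(\partial\Psi_b/\partial a_i)(a_b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^1(\cL)=0$, the map
\begin{equation}\label{eq:cech}
A^r\oplus\bigoplus_{b\in T}\fo_b^r\longrightarrow\bigoplus_{b\in T}F_b^r,\qquad (\xi',(a'_b))\longmapsto(L_ba'_b-\xi')
\end{equation}
is surjective. For $j\ge0$, adding $\ep^j(\xi',(a'_b))$ to $(\xi,(a_b))$ changes $\psi_b(a_b)-\xi$ by $\ep^j(L_ba_b'-\xi')$ modulo $\ep^{j+1}$. By induction on $j$ we obtain $\xi\in A[[\ep]]^r$ and $a_b$ with $\psi_b(a_b)=\xi$ for all $b$.

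Put $s=\chi(\xi)=\Psi_b(a_b)$. Its coordinates lie in $A((\ep))$, and in $t^{-M}\fo_b((\ep))$ for some $M$ and all $b\in T$. So all their coefficients lie in the finite-dimensional space $H^0(C,\cO(MT))$. Hence the coordinates lie in $A\otimes_kK$, which proves (1).

For (2), consider the $k[[\ep]]$-linear equations
\[
\zeta=\frac{\partial\psi_b}{\partial a}(a_b)\,\zeta_b,\qquad \zeta\in A(-Z)[[\ep]]^r,\quad\zeta_b\in\fo_b[[\ep]]^r.
\]
Modulo $\ep$ they are given by the surjection \eqref{eq:cech} for $\cL(-Z)$. So every global section of $\cL(-Z)$ lifts to a solution. For each solution, the vector field $(\partial\chi/\partial\xi)\zeta=(\partial\Psi_b/\partial a)\zeta_b$ is defined over $A\otimes_kK$, by the same bound on poles. Apply this to $r$ generically independent sections.
\end{proof}

The $t$-adic valuation of $\fo_b((\ep))$ restricts to the order of vanishing at $b$ on $C_K$. Thus regularity at $b$, of $s$ and of the vector fields, can be read off from $\Psi_b$. We will combine (2) with the following remark: if $E$ is a bundle on a curve of genus $g$, and $E(-Z')$ is generically generated by global sections for a divisor $Z'$ of degree greater than $2g-2$, then $H^1(E)=0$.

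\section{Sections over a formal surface}\label{sec:formal}

Let $(X,D)$ be a separably $\A^1$-connected pair over $F$ with affine interior $U$, and let $\cU$ be a smooth model. Let $u:B\to\PP^1$ be finite and separable. The Weil restriction $\cV\to\PP^1$ of $\cU$ along $u$ is smooth and affine \cite[\S7.6]{BLR}. It is surjective because $\cU\to B$ is smooth and surjective.

\begin{proposition}\label{prop:formal}
After replacing $k$ by an algebraically closed extension, $\cV$ has a point with values in $k[[x,y]][1/x]$ lying over $u=y/x$.
\end{proposition}

\begin{proof}
\step{1} Over a nonempty open set $Q\subset\PP^1$, the map $u$ is \'etale and $\cU$ is the interior of a pair with separably $\A^1$-connected fibers. Then $\cV_Q$ is the interior of a pair whose geometric fibers are products of such fibers. A product of very free $\A^1$-curves is very free. Gluing this pair to $\cV$ gives a smooth separated scheme $\cY\to\PP^1$, proper over $Q$, with a relative normal crossing divisor $\cD$ such that $\cY\setminus\cD=\cV$.

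Spread out these data, together with one very free $\A^1$-curve in a fiber, over a finitely generated subring $A_0\subset k$. Fix a maximal ideal $\mathfrak m$ of $A_0$. In Steps 2 and 3 we work with the reduction modulo $\mathfrak m$, over an algebraic closure $k_0$ of the finite field $A_0/\mathfrak m$. Let $\cV^\circ\subset\cV_Q$ be the dense open set covered by very free $\A^1$-curves in fibers.

\step{2} We use the following case of \cite[Th\'eor\`eme 1.3]{MB}. Let $p_1\ne p_2$ be closed points of the projective line over a finite field. Consider a smooth, separated, surjective scheme of finite type over $\PP^1\setminus\{p_1,p_2\}$ with geometrically irreducible generic fiber. Then it contains an integral curve which is finite, surjective and generically \'etale over $\PP^1\setminus\{p_1,p_2\}$. (One requires splitting over a suitable finite Galois extension of the completion at $p_1$, and imposes no condition at $p_2$.)

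Take $p_1,p_2\in Q$, and remove from $\cV$ the closure of the generic fiber of $\cV\setminus\cV^\circ$. This closure contains no component of a fiber, so what remains is still surjective. The theorem gives a smooth projective curve $C$ over $k_0$, a separable map $\tau:C\to\PP^1$, and a lift of $\tau$ over the complement of $p_1,p_2$ which meets $\cV^\circ$. Since $\cY$ is proper over $Q$, this lift extends to a section $f$ of $\cY_C\to C$.

\step{3} We replace $f$ by an unobstructed section. Choose $w\in C$ with $f(w)\in\cV^\circ$. Choose relative coordinates $\phi$ vanishing along $f$ over an affine neighborhood $C_1$ of $w$ disjoint from $f^{-1}(\cD)$. Let $T=(C\setminus C_1)\cup\{w\}$, and define a chart of $\cV_C$ by $\phi=\ep\xi$.

For $b\notin C_1$, define $\Psi_b$ by adding $\ep a$ to the log coordinates of $f$ at $b$. At $w$, take a very free $\A^1$-curve $\gamma$ with $\gamma(0)=f(w)$ and end $\gamma(\infty)$. Lemma \ref{lem:deform} over $k[[t,a]]$ gives an admissible deformation $\Gamma(z;a)$ of $\gamma$ with
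\[
\phi(\Gamma)\equiv z(\beta+a)\pmod{z^2},
\]
where $\beta=\gamma'(0)$. Its affine coordinates are polynomials in $z$. Put $\Psi_w=\Gamma(\ep/t^l;ta)$, so that $L_w=t^{1-l}$.

The bundle of this datum is $\cL_0(lw)$, with $\cL_0$ independent of $l$. So Lemma \ref{lem:glue} applies for any given $Z$ once $l$ is large. Each $\Psi_b$ extends to a $\cP[1/\ep]$-point of $\cY$, and its derivatives in $a$ are sections of $\cT$. Take $Z$ of large degree. Over an algebraic closure $k_1$ of $k_0((\ep))$, we obtain a section $f_1$ of $\cY_C$ with $H^1(f_1^*\cT)=0$, which meets $\cD$ only over the finite set $\Sigma=f^{-1}(\cD)\cup\{w\}$.

\step{4} Choose a complete Noetherian local ring $\Lambda$, local and flat over $(A_0)_{\mathfrak m}$, with residue field $k_1$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. The cover $(C,\tau)$ lifts to $\Lambda$, because the obstructions lie in $H^1$ of the torsion sheaf $\tau^*T_{\PP^1}/T_C$. Lift also the points of $\Sigma$, and a point $c\notin\Sigma$ at which $\tau$ is \'etale and $\tau(c)\ne\infty$. Over $\Lambda[[\lambda-1]]$ put
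\[
\tau_\lambda=\tau(c)+\lambda(\tau-\tau(c)).
\]
By Lemma \ref{lem:deform}, $f_1$ deforms to a lift of $\tau_\lambda$ which maps $C\setminus\Sigma$ to $\cV$.

By faithful flatness $\Lambda\otimes_{A_0}k\neq0$. After enlarging $k$, there is therefore an $A_0$-homomorphism $\Lambda\to k$. Now $C,\tau,c,\Sigma$ are defined over $k$, and we have a morphism from $C\setminus\Sigma$ to the original $\cV$ which lifts $\tau_\lambda$ and is defined over $k((\lambda-1))$.

\step{5} By the Nullstellensatz, such a morphism exists over a finite extension of $k(\lambda)$. Complete this extension at a place over $\lambda=\infty$. The completion is a field $k((x))$ with $\lambda^{-1}\in xk[[x]]$. Since $\tau-\tau(c)$ is a local parameter at $c$, the assignment
\[
\tau-\tau(c)\longmapsto\lambda^{-1}\bigl(y/x-\tau(c)\bigr)\in(x,y)k[[x,y]]
\]
defines a $k[[x,y]][1/x]$-point of $(C\setminus\Sigma)_{k((x))}$. At this point $\tau_\lambda=y/x$, so its image in $\cV$ is the required point.
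\end{proof}

\section{$\A^1$-curves ending on a smooth boundary}\label{sec:smooth}

In this section $D$ is smooth and $U$ is affine.

\subsection{Sections near the boundary}

Fix $v\in B$, put $\fo=\cO(B\setminus\{v\})$, and fix $u\in\fo$ defining a separable map to $\PP^1$. Let $\cU$ be a smooth model, with affine coordinates $g_1,\dots,g_N$ over $\fo$.

For $m\ge1$, let $W$ be the scheme of triples $(x,\nu,\ep)$, where $x\in X$, $\nu$ is a nonzero vector in the fiber of $\cO(D)$ at $x$, and
\[
1_D(x)=\ep^m\nu .
\]
Here $1_D$ is the canonical section. If $x_1,\dots,x_r$ are coordinates with $D=\{x_1=0\}$, the equation reads $x_1=\ep^m\nu$. Hence $W$ is smooth and quasi-projective over $F[\ep]$, with relative coordinates $\nu,x_2,\dots,x_r$. Over $\ep\ne0$ it is the base change of $U$. The functions $\ep^Mg_j$ are regular on $W$ for large $M$.

Put $R_b=\fo_b[[\ep]]$ for $b\neq v$, and $R_v=\fo_v[[u\ep]]$. Each $R_b$ is a power series ring in two variables. Each $R_b[1/t]$ is an $F[\ep]$-algebra with $\ep$-adic completion $F_b[[\ep]]$.

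\begin{definition}
Let $\sigma\in W(F)$ lie over $\ep=0$. A \emph{local family through $\sigma$ at $b$} is a point $\Theta_b(\ep,a)\in W(R_b[[a]][1/t])$ over $F[\ep]$ such that:
\begin{enumerate}
\item modulo $(\ep,a)$, the point $\Theta_b$ is $\sigma$ and the $\partial\Theta_b/\partial a_i$ form a basis of the relative tangent space;
\item if $b\ne v$, then $g_j(\Theta_b)\in R_b[[a]][1/\ep]$ for all $j$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:close}
Suppose that the image $q\in D(F)$ of $\sigma$ is the end of a very free $\A^1$-curve of contact order $m$ over $\bar F$. Suppose also that there is a local family through $\sigma$ at every $b\in B$. Then there is a section $s\in\cU(\fo\otimes_kK)$ with the following properties.
\begin{enumerate}
\item At $v$ we have $s=\Theta_v(\ep/h,\ep a_v)$, where $h\in\fo$, $u/h\in\fo_v$ and $a_v\in\fo_v[[\ep]]^r$.
\item There are $r$ generically independent vector fields along $s$, regular away from $v$ and with a common zero there, which at $v$ are $\fo_v[[\ep]]$-linear combinations of the $\partial\Theta_v/\partial a_i$.
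\end{enumerate}
\end{proposition}

\begin{proof}
Choose coordinates $x_i$ as above which vanish at $q$, and let $\alpha\in F^*$ be the value of $\nu$ at $\sigma$. Then $\phi=(\nu/\alpha-1,x_2,\dots,x_r)$ are relative coordinates on $W$ vanishing at $\sigma$. Choose a nonempty open set $B_1=\Spec A_1\subset B\setminus\{v\}$ over which:
\begin{itemize}
\item $(X,D)$ extends to a pair with smooth boundary and interior $\cU$;
\item the $x_i$ are relative coordinates along $q$, with $x_1$ an equation of the boundary, and $\alpha$ is a unit;
\item each $q(w)$ is the end of a very free $\A^1$-curve of contact order $m$.
\end{itemize}
The coordinates $g=(g_j)$ have an expansion $G(\ep,\phi)\in A_1[[\ep,\phi]][1/\ep]^N$.

Choose $c\in k$ such that the divisor of zeros $E$ of $u-c$ is reduced and lies in $B_1$. For $l\ge1$ put
\[
h=(u-c)^l,\qquad T=(B\setminus B_1)\cup E,\qquad \chi=G(\ep/h,\ep\xi).
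\]
For $b\notin B_1$ put $\Psi_b=\Theta_b(\ep/h,\ep a)$. This substitution maps $R_b[[a]]$ to $\cP$, because $h$ is a unit at $b\neq v$ and $u/h$ is regular at $v$. We have $\Psi_b=\chi(\psi_b)$ with $\psi_b=\ep^{-1}\phi(\Theta_b)(\ep/h,\ep a)$. So $L_b$ is the derivative of $\phi(\Theta_b)$ in $a$ at $\ep=a=0$. It is invertible and independent of $l$. For $b\ne v$, condition (2) of the definition gives $\Psi_b\in\cU(\cP[1/\ep])$.

For $w\in E$, take a very free $\A^1$-curve $\gamma$ of contact order $m$ with end $\gamma(0)=q(w)$. Near $z=0$, regard it as a point of $W$, extended over $B_1$, with $z$ in place of $\ep$. After scaling $z$, we have $\phi(\gamma)\equiv z\beta\pmod{z^2}$ for some $\beta\in k^r$. Since $H^1(\gamma^*\cT(-2))=0$, Lemma \ref{lem:deform} gives an admissible deformation $\Gamma(z;a)$ over $\fo_w[[a]]$ with
\[
\phi(\Gamma)\equiv z(\beta+a)\pmod{z^2}.
\]
Put $\Psi_w=\Gamma(\ep/h;ta)$. Then $\Psi_w=\chi(\psi_w)$ with $\psi_w\equiv(\beta+ta)/h\pmod\ep$, so $L_w=t/h$. The functions $g_j(\Gamma)$ are polynomials in $1/z$, and $1/z$ becomes $h/\ep$. Hence $\Psi_w\in\cU(\cP[1/\ep])$.

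The bundle of this gluing datum is $\cL_0(lE)$, with $\cL_0$ independent of $l$. Apply Lemma \ref{lem:glue} with $Z$ a point and $l$ large. At each $b\in T\setminus\{v\}$, the point $\Psi_b$ and its derivatives have no pole along $t=0$. So $s$ and the vector fields are regular there.
\end{proof}

\subsection{Every boundary point is an end}

\begin{proposition}\label{prop:ends}
Let $(X,D)$ be a separably $\A^1$-connected pair over an algebraically closed field $k$, with $D$ smooth and $U$ affine. Then every point of $D(k)$ is the end of a very free $\A^1$-curve.
\end{proposition}

\begin{proof}
Let $D^\circ\subset D$ be the nonempty open set of ends of very free curves. We first show that a rational curve $q:\PP^1\to D$ which meets $D^\circ$ lies in $D^\circ$. By reparametrization, it suffices to show that $q(\infty)\in D^\circ$.

Take $B=\PP^1$, $v=\infty$ and $\cU=U\times B$. The point $q\in D(F)$ is the end of a very free curve of some contact order $m$. Now $W$ is defined over $k[\ep]$. A trivialization of $q^*\cO(D)$ over $\A^1$ lifts $q$ to a morphism $\sigma:\A^1\to W$ over $\ep=0$. By smoothness, there is a local family $\Theta_b\in W(R_b[[a]])$ through $\sigma$ at each $b\ne v$.

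Near $v$, choose relative coordinates $x_i$ on $X\times B$ vanishing along the graph of $q$, with $x_1$ an equation of $D$. Let $\alpha$ be the value of $\nu$ at $\sigma$. Choose $u$ of degree so large that $\alpha u^{-m}\in t\fo_v$, and define $\Theta_v$ by
\[
x_1=\alpha u^{-m}(u\ep)^m(1+a_1),\qquad x_i=ta_i\quad(i\ge2).
\]
This is a local family whose derivatives in $a$ are logarithmic. Proposition \ref{prop:close} gives an $\A^1$-curve $s$ over $K$. By (1) its end is $q(\infty)$. By (2) the bundle $s^*\cT(-1)$ is generically generated by global sections, so $s$ is very free. Thus $q(\infty)\in D^\circ$.

It remains to join any $q_1\in D(k)$ to a point $q_0\in D^\circ(k)$ by a chain of rational curves in $D$. The $\A^1$-curves with end $q_0$ cover a dense open subset of $U$. Choose a $K$-point of this subset which specializes to $q_1$. Over a finite extension of $K$, it is $\gamma(0)$ for an $\A^1$-curve $\gamma$ with $\gamma(\infty)=q_0$.

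Since $U$ is affine and $q_1\notin U$, some regular function $g$ on $U$ has $|g(\gamma(0))|>1$. The polynomial $g\circ\gamma$ then has Gauss norm greater than $1$ on every disc $|z|\le\rho$. Extend $\gamma$ to a semistable model of $(\PP^1,0,\infty)$. The components of the chain joining the two marked points in the special fiber correspond to such discs, so they all map to $D$. Their images join $q_1$ to $q_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SA}}\ \par

\step{1} Let $v\in S$ and let $\cU$ be a smooth model. By Section \ref{sec:strongapp}, it suffices to find a point of $\cU(\fo)$ after extending $k$. Choose $u\in\fo$ as above and apply Proposition \ref{prop:formal}. Setting $x=\ep$ and $y=u\ep$, we get a point
\[
s\in\cU\bigl(\fo\otimes_{k[u]}k[[\ep,u\ep]][1/\ep]\bigr).
\]
It gives a point of $\cU(\fo((\ep)))$. Since $k[[\ep,u\ep]]\subset R_b$, it also gives a point of $U(R_b[1/t\ep])$ for every $b$, including $b=v$.

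\step{2} By properness, $s$ extends to a point of $X(F[[\ep]])$. Let $q\in X(F)$ be its value at $\ep=0$. If $q\in U$, then all $g_j(s)$ lie in $\fo[[\ep]]$. Thus $q\in\cU(\fo)$ and we are done.

Otherwise $q\in D(F)$, and $s$ meets $D$ to some order $m\ge1$ in $\ep$. By Proposition \ref{prop:ends} over $\bar F$, the point $q$ is the end of a very free $\A^1$-curve. Replacing $\ep$ by a power of $\ep$, and this curve by a multiple cover, we may assume that its contact order is also $m$.

\step{3} Now $s$ lifts to $W(F[[\ep]])$. Let $\sigma$ be its value at $\ep=0$. As $R_b[1/t]$ is a Dedekind ring, $s$ is a point of $W(R_b[1/t])$ for every $b$. For $b\ne v$ we also have $g_j(s)\in R_b[1/\ep]$. Lemma \ref{lem:local}, applied to the functions $\ep^Mg_j$, therefore gives a local family through $\sigma$ at every $b$. By Proposition \ref{prop:close}, the set $\cU(\fo\otimes_kK)$ is nonempty. \qed

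\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

Let $v\neq w$ be points of $S\cap B^\circ$. We may shrink $B^\circ$ around $v$ and $w$, and in particular assume it affine.

\step{1} We reduce to an affine interior by Jouanolou's device \cite{Jou}. Embed $\cX$ in $\PP^M_{B^\circ}$. Give $\cX\times\check\PP^M$ the boundary $\cD\times\check\PP^M+H$, where $H$ is the incidence divisor. This is a pair. Its interior is affine and is an affine space bundle over $\cX\setminus\cD$. Adelic points lift to this bundle, so it suffices to treat the new pair.

Its fibers are separably $\A^1$-connected. Indeed, write a very free $\A^1$-curve as $\gamma=(P_0:\dots:P_M)$ with coprime polynomials $P_i$. Polynomials $Q_i$ with $\sum P_iQ_i=1$ define a lift of $\gamma$ to an $\A^1$-curve, and $j=\max\deg Q_i$ can be made arbitrarily large. The logarithmic tangent bundle relative to $\cX$ pulls back to $\gamma^*\bigl(\Omega_{\PP^M}(1)\bigr)\otimes\cO(j)$, which is ample for large $j$. The lift is then very free.

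\step{2} Let $\cU$ be a smooth model which equals $\cX\setminus\cD$ over $B^\circ$, and glue $\cU$ and $\cX$ to a scheme $\cY\to B$. We need a section of $\cY$ meeting $\cD$ only over $v$ and $w$.

Spread out these data, with a very free $\A^1$-curve $\gamma$ in $\cX_w$, over a finitely generated ring, and reduce modulo a maximal ideal. It suffices to find such a section $\theta$ of the reduction, over some extension field, with $H^1(\theta^*\cT)=0$. Indeed, it then lifts by Lemma \ref{lem:deform}, as in Step 4 of Proposition \ref{prop:formal}.

On the reduction, the class of $w-v$ has finite order $\delta$. So we may assume that there is $u\in F$ with divisor $\delta(w-v)$. By minimality of $\delta$, the function $u$ is not a $p$-th power, so $u:B\to\PP^1$ is separable. Let $\cV$ be the Weil restriction of $\cU$ along $u$.

\step{3} Parametrize $\gamma$ so that its end is $\gamma(\infty)$, and lift $\gamma(0)$ to $x_w\in\cU(\fo_w)$. The reduction of $x_w$ modulo $u$ is a point $q\in\cV(k)$ over $u=0$. Dilating $\cU$ along $x_w$ a total of $\delta$ times gives a smooth model $\cU'\to\cU$ which factors through $x_w$ modulo $u$. Apply Proposition \ref{prop:formal} to $\cU'$, and rename $(x,y)$ as $(t,\ep)$. We obtain
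\[
s\in\cV(k[[t,\ep]][1/t])\quad\text{over }u=\ep/t,\qquad s\equiv q\pmod\ep .
\]

\step{4} We glue on the projective line with coordinate $t$. Let $T=\{0,\infty\}$, and let $V$ be the pullback of $\cV$ by $u=\ep/t$. Choose relative coordinates $\phi$ on $\cV$ vanishing at $q$, and define the chart by $\phi=\ep\xi$. At $0$, take $\Theta$ from Lemma \ref{lem:local} for the section $s$, and put $\Psi_0=\Theta(\ep a)$.

At $\infty$, let $t'=1/t$. Choose a tangent vector $\beta$ to the fiber of $\cV$ at $q$ which maps to $\gamma'(0)$. The formula $\phi=z(\beta+a)$ defines a point of
\[
\cV\bigl(k[[u,a]][z]/(z^2)\bigr)=\cU\bigl(\fo_w[[a]][z]/(z^2)\bigr)
\]
lifting the first jet of $\gamma$. By Lemma \ref{lem:deform}, it is the first jet of an admissible deformation $\Gamma$ of $\gamma$ over $\fo_w[[a]]$. Regard $\Gamma$ as a point of $\cV(k[[u,a]][z])$, and define $\Psi_\infty$ by the substitution
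\[
u\mapsto\ep t',\qquad z\mapsto\ep/t'^{\,l},\qquad a\mapsto t'a .
\]
Then $L_\infty=t'^{\,1-l}$, and Lemma \ref{lem:glue} applies for any given $Z$ once $l$ is large. Since $K[t^{\pm1}]=K[u^{\pm1}]$, it gives a section $\theta$ of $\cU$ over $(B\setminus\{v,w\})_K$, which extends to a section of $\cY$.

\step{5} Vector fields along the section of $\cV$ are the same as vector fields along $\theta$. Those given by Lemma \ref{lem:glue}(2) generate $\theta^*\cT$ generically, and vanish on a divisor $Z'$ of degree $\delta\deg Z$. At $w$ they are combinations of the derivatives of the admissible family $\Gamma$, hence are regular sections of $\theta^*\cT$.

The coordinates of $\Psi_0$ and their derivatives in $a$ lie in $t^{-M_0}\cP$, with $M_0$ independent of $l$ and $Z$. So the affine coordinates of $\theta$, and those of the vector fields, have poles of bounded order at $v$. Since $\cU$ is affine over $B$, the contact order of $\theta$ with $\cD$ at $v$ is bounded as well. Locally on $\cX$, logarithmic forms are combinations of the differentials of affine coordinates, with coefficients having poles only along $\cD$. Hence the vector fields, as sections of $\theta^*\cT$, have poles at $v$ of order at most some $M_1$ independent of $l$ and $Z$.

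Thus $\theta^*\cT(M_1v-Z')$ is generically generated by global sections. For $Z$ of large degree, this gives $H^1(\theta^*\cT)=0$. \qed

\section{$\A^1$-curves on smooth complete intersection pairs}\label{sec:ci}

In this section all varieties are defined over an algebraically closed field $k$.

\subsection{Rational curves on the boundary}

The next result is due to Starr, Tian and Zong \cite{STZ} when the Fano index is at least two. They also treat hypersurfaces of index one, under an additional condition on $p$. We follow their idea of specializing a curve defined over an extension of degree prime to $p$, using curves of degree up to $p-1$.

\begin{proposition}\label{prop:SRC}
Let $Y\subset\PP^n$ be a smooth Fano complete intersection of type $(d_1,\dots,d_c)$, with $p>\max d_i$. Then $Y$ is separably rationally connected.
\end{proposition}

\begin{proof}
Fano varieties of dimension at most two are rational. By \cite{STZ} we may therefore assume that $\dim Y\ge3$, all $d_i\ge2$, and $\sum d_i=n$. Tian \cite{Tian} proved that a smooth Fano complete intersection of dimension at least three is separably rationally connected if it has a free rational curve. We construct such a curve.

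Lift $Y$ to the Witt vectors of $k$. The function field $E$ of the lift has a discrete valuation with residue field $k(Y)$. Choose affine coordinates over the valuation ring in which the generic point is the origin. Write the equations as $f_i=\sum_{\mu=1}^{d_i}f_{i\mu}$, with $f_{i\mu}$ homogeneous of degree $\mu$. In characteristic zero a rational curve through the generic point is free, so it is not a line. Hence the $n$ forms $f_{i\mu}$ have only the trivial common zero over $\bar E$.

Put $l=p-1$. Let $Z$ be the $E$-scheme of tuples $P=(P_0,\dots,P_n)$ of polynomials in $z$ of degree at most $l$, with $P(0)=(1,0,\dots,0)$, which satisfy the homogenized equations. It is defined by $nl$ equations in $(n+1)l$ variables. It contains the $l$-dimensional linear space $Z_0=\{P_1=\dots=P_n=0\}$.

We compute the multiplicity of $Z$ along $Z_0$. Fix a generic $P_0$, with roots $c_1,\dots,c_l$, and write
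\[
(P_1,\dots,P_n)/P_0=\sum_{j=1}^l v_j\zeta_j,\qquad\zeta_j=\frac z{z-c_j}.
\]
The equations are the coefficients of $f_i(\sum v_j\zeta_j)$ in the basis $\zeta_j^\mu$, $1\le\mu\le d_i$. The coefficient of $\zeta_j^\mu$ is $f_{i\mu}(v_j)$ plus terms of higher degree in the $v$'s. These initial forms have only the trivial common zero. So $Z_0$ is a component of $Z$ of multiplicity $(\prod d_i!)^l$.

Now write each coefficient of $z^j$ in $P$ as the $j$-th power of a new variable. The equations become homogeneous, of degrees $1,\dots,d_il$ for each $i$. Their B\'ezout number $\prod(d_il)!$ is divisible by $p$. The linear space $Z_0'\cong\PP^{l-1}$ over $Z_0$ contributes $(\prod d_i!)^l(l!)^n$, which is prime to $p$. By the refined B\'ezout theorem \cite[\S12.3]{Ful}, the zero scheme contains another $(l-1)$-dimensional $E$-subvariety whose degree is prime to $p$. Cutting it by $l-1$ general hyperplanes gives a closed point outside $Z_0'$ of degree prime to $p$.

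We thus have a nonconstant rational curve $\gamma$ of degree at most $l$ with $\gamma(0)=0$, defined over an extension $E'$ of $E$ of degree prime to $p$. After a further extension of degree at most $l$ and a change of parameter, some affine coordinate of $\gamma$ has a pole at $\infty$. Extend the valuation to $E'$ with residue degree prime to $p$.

Consider the maximum of the Gauss norms of radius $\rho$ of the affine coordinates of $\gamma$. It is continuous in $\rho$, and piecewise of the form $|c|\rho^j$ with $c\in E'$ and $|j|\le l$. It tends to $0$ as $\rho\to0$ and to $\infty$ as $\rho\to\infty$. The least $\rho$ at which it equals $1$ is therefore $|\lambda|$, for some $\lambda$ in an extension of $E'$ of degree at most $l$. The reduction $\bar\gamma$ of $\gamma(\lambda z)$ is nonzero, and it vanishes at $z=0$ by minimality of $\rho$.

So $\bar\gamma$ is a nonconstant rational curve with $\bar\gamma(0)$ the generic point of $Y$, and it is defined over a finite separable extension of $k(Y)$. The $k$-derivations of $k(Y)$ extend to this field. They give sections of $\bar\gamma^*T_Y$ which span the fiber at $0$. Hence $\bar\gamma$ is free.
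\end{proof}

\subsection{From the boundary to the interior}

The following argument comes from \cite{HT08,CZ14}; in \cite{CZ14} it is applied to general pairs.

\begin{proposition}\label{prop:A1}
Let $(X,D)$ be a smooth complete intersection pair of type $(d_1,\dots,d_c;e)$ with $\sum d_i+e\le n$. If $e\ne0$ in $k$ and $D$ is separably rationally connected, then $(X,D)$ is separably $\A^1$-connected.
\end{proposition}

\begin{proof}
If $\dim X=1$, the pair is $(\PP^1,\infty)$. If $X$ is a quadric surface, the pair is $\PP^1\times\PP^1$ with its diagonal. There $\cT$ is an extension of $\cO(2,0)$ by $\cO(-1,1)$, so $z\mapsto(z,z+1/z)$ is a very free $\A^1$-curve.

In all other cases there is a very free rational curve $q:\PP^1\to D$ such that $m=\deg q^*\cO(D)$ is nonzero in $k$. If $\dim X=2$, then $D$ is a plane curve of degree $e\le2$, and we take $D$ itself. If $\dim D\ge2$, then $D$ contains a line \cite[Th\'eor\`eme 2.1]{DM}. For $p>0$, attach to this line many very free curves of degree divisible by $p$, and smooth a subcomb to a very free curve \cite[II.7.9, II.7.10]{Kol}. Then $m\equiv e\pmod p$. For $p=0$ any very free curve will do.

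Up to sign, the extension
\[
0\to\cO_D\to\cT|_D\to T_D\to0
\]
has class $c_1(\cO(D)|_D)\in H^1(\Omega_D)$. The image of this class in $H^1(\Omega_{\PP^1})$ is $m\ne0$. So $q^*\cT$ is a nonsplit extension of an ample bundle by $\cO$, and is ample.

Finally, deform $q$ over $k[[\ep]]$, together with an isomorphism $q^*\cO(D)\cong\cO(m\cdot\infty)$ taking $1_D$ to $\ep$. Across each small extension, local lifts exist and form a torsor under $q^*\cT$. Hence the deformation exists. Its generic fiber is a very free $\A^1$-curve.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and the corollaries}\label{sec:conclude}

We begin with the obstructions.

\begin{proposition}\label{prop:sharp}
Let $U$ be the interior of a smooth complete intersection pair of type $(d_1,\dots,d_c;e)$ over $F$. Let $S$ be a finite set with $U(\A_{F,S})\ne\emptyset$. Strong approximation away from $S$ fails in each of the following cases:
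\begin{enumerate}
\item $p>0$ and $p\mid e$;
\item $k=\C$ and $\sum d_i+e>n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a finite set $T\supset S$ outside which the equations define a smooth complete intersection pair, with interior $\cU$. If strong approximation holds, then $\cU(B\setminus T)$ is dense in $\cU(\fo_b)$ for each $b\notin T$.

(1) Let $G$ be the form defining $D$. A point $P\in U(F)$ has a well-defined class $G(P)\in F^*/F^{*p}$, and so a well-defined form $d\log G(P)$. If $P\in\cU(B\setminus T)$, the divisor of $G(P)$ is divisible by $p$ outside $T$. There are only finitely many such classes. On the other hand, the value at $b$ of $d\log G(P)/dt$ is a locally constant function $\cU(\fo_b)\to k$. It is surjective, because the form $d\log G$ on $\cU_b$ has a pole along the boundary and so is nonzero. This contradicts density.

(2) Choose a nonzero section of $\omega_X(D)$. Choose a nonsingular projective model $\pi:\cX\to B$ in which the complement of $\cU$ is a normal crossing divisor $\Delta$. The product of our section with a nonzero rational form on $B$ is a section $\omega$ of $\omega_{\cX}(\Delta+\pi^*Z)$, for some divisor $Z$ on $B$. Fix $b\notin T\cup Z$ and $j\ge1$.

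The points of $\cU(B\setminus T)$ lie in countably many algebraic families. By density, some smooth irreducible family $M$ dominates the space of $j$-jets of sections at $b$. Let $r=\dim X$. By generic smoothness, at a general point of $M$ there are $r$ tangent vectors whose vector fields vanish to order $j$ at $b$, with independent leading terms. Pull $\omega$ back to $B\times M$ and contract it with these vectors. The result is a nonzero section of $\omega_B(T+Z)$ vanishing to order at least $rj$ at $b$. This is impossible for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The boundary $D_{\bar F}$ is a point or a smooth Fano complete intersection. It is separably rationally connected if $p=0$ by \cite[V.2.13]{Kol}, if $p>\max(d_i,e)$ by Proposition \ref{prop:SRC}, and if it is general by \cite{CZ14}. When it is separably rationally connected and $e\ne0$ in $k$, Proposition \ref{prop:A1} shows that $(X,D)$ is separably $\A^1$-connected. Since $D$ is smooth and ample, Theorem \ref{thm:SA} applies.

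Suppose that $p\mid e$. By the Tsen--Lang theorem $X(F)\ne\emptyset$, so $U$ has adelic points. Proposition \ref{prop:sharp}(1) shows that strong approximation fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Apply Theorem \ref{thm:main}(1) to the pair of type $(\delta;1)$ defined by $f$, with $B=\PP^1$ and $S=\{\infty\}$. The integral local solutions satisfying the given congruences form a nonempty open set of adelic points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geom}]
Since $U$ is smooth, the given jets extend to formal arcs. Apply Theorem \ref{thm:two} with $S=\{0,\infty\}$, or Theorem \ref{thm:SA} with $S=\{\infty\}$, to the constant family over $\PP^1$.
\end{proof}

\begin{thebibliography}{KMM}

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CT]{CT} Y.~Cao and Z.~Tian, \emph{Integral Hodge/Tate conjecture of quotients via weak approximation}, arXiv:2611.32494.

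\bibitem[CZ14]{CZ14} Q.~Chen and Y.~Zhu, \emph{Very free curves on Fano complete intersections}, Algebr. Geom. 1 (2014), 558--572.

\bibitem[CZ16]{CZ16} Q.~Chen and Y.~Zhu, \emph{$\A^1$-connected varieties of rank one over nonclosed fields}, Math. Ann. 364 (2016); arXiv:1409.6398.

\bibitem[CZ18]{CZ18} Q.~Chen and Y.~Zhu, \emph{Strong approximation over function fields}, J. Algebraic Geom. 27 (2018); arXiv:1510.04647.

\bibitem[Col]{Col} J.-L.~Colliot-Th\'el\`ene, \emph{Approximation forte pour les espaces homog\`enes de groupes semi-simples sur le corps des fonctions d'une courbe alg\'ebrique complexe}, Eur. J. Math. 4 (2018).

\bibitem[DM]{DM} O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. 312 (1998), 549--574.

\bibitem[dJS]{dJS} A.~J.~de Jong and J.~Starr, \emph{Every rationally connected variety over the function field of a curve has a rational point}, Amer. J. Math. 125 (2003), 567--580.

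\bibitem[DGX]{DGX} Y.-H.~Du, B.~Guo and S.-Y.~Xie, \emph{Algebraic approximation and Oka maps for rationally connected fibrations}, arXiv:2609.11883.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[HS]{HS} D.~Harbater and K.~Stevenson, \emph{Patching and thickening problems}, J. Algebra 212 (1999), 272--304.

\bibitem[HT06]{HT06} B.~Hassett and Y.~Tschinkel, \emph{Weak approximation over function fields}, Invent. Math. 163 (2006), 171--190.

\bibitem[HT08]{HT08} B.~Hassett and Y.~Tschinkel, \emph{Log Fano varieties over function fields of curves}, Invent. Math. 173 (2008), 7--21.

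\bibitem[Jou]{Jou} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973, 293--316.

\bibitem[KM]{KM} S.~Keel and J.~McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999), no.~669.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KMM]{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. 1 (1992), 429--448.

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. (4) 22 (1989), 181--194.

\bibitem[STZ]{STZ} J.~Starr, Z.~Tian and R.~Zong, \emph{Weak approximation for Fano complete intersections in positive characteristic}, Ann. Inst. Fourier 72 (2022); arXiv:1811.02466.

\bibitem[Tia]{Tian} Z.~Tian, \emph{Separable rational connectedness and stability}, Contemp. Math. 654, Amer. Math. Soc., 2015; arXiv:1312.4238.

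\end{thebibliography}

\end{document}
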